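\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}
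\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Fluctuations of the Landau equation with thermal noise]{Large Deviations and Gaussian Fluctuations for the Landau Equation with Thermal Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Landau equation in $\R^3$ with conservative thermal noise, in the joint limit where the noise intensity vanishes, the noise becomes white, and its regularised amplitude tends to the square root. For all soft potentials $-3\le\gamma<0$, including the Coulomb potential, we construct entropy solutions. For a class of regular initial data, we prove that every family of such solutions satisfies a large deviation principle with matching upper and lower bounds. The rate function is the action predicted by macroscopic fluctuation theory, and it equals half the energy--dissipation functional of the Landau gradient flow. The lower bound rests on approximating every path of finite cost by compactly supported perturbations of the initial datum. For the Coulomb potential we also prove that the fluctuations around a non-equilibrium solution are Gaussian, and are driven by a noise with the covariance of the Kac-like Landau particle system.
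\end{abstract}

\subjclass[2020]{60H15; 60F10; 60F05; 35Q20; 82C40}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kinetic equation records the typical behaviour of a system of $N$ particles. The system departs from this behaviour on two further scales: there are Gaussian fluctuations of size $N^{-1/2}$, and large deviations whose probability is exponentially small in $N$. Fluctuating kinetic theory proposes to describe both by one stochastic PDE, with a noise fixed by the fluctuation--dissipation relation. The purpose of this paper is to prove that, for the homogeneous Landau equation, this stochastic PDE gives the predicted answer on both scales.

Write $f_*=f(v_*)$ and $z=v-v_*$, and let $\Pi$ be the projection onto $z^\perp$. The Landau equation in $\R^3$ reads
\begin{equation}\label{landau}
\partial_tf=Q(f):=\nabla\cdot\int A\,\Pi\,(f_*\nabla f-f\nabla f_*)\dd v_*,\qquad A=|z|^{2+\gamma}.
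\end{equation}
We assume $-3\le\gamma<0$ throughout; $\gamma=-3$ is the Coulomb case. Let $\tn\phi=\Pi(\nabla\phi-\nabla\phi_*)$, and let $-\tn\cdot$ be the adjoint of $\tn$. Then $Q(f)=\frac12\tn\cdot(Aff_*\tn\log f)$, so \eqref{landau} is a gradient flow of the entropy \cite{CDDW24}. The entropy and its dissipation are
\[
\cH(f)=\int f\log f,\qquad \cD(f)=\frac12\iint Aff_*|\tn\log f|^2 .
\]
The thermal noise belonging to this structure leads to the formal equation
\begin{equation}\label{ideal}
\partial_tf=Q(f)-\sqrt\eps\,\tn\cdot\big(\sqrt{Aff_*}\,\dot W\big),
\end{equation}
where $\dot W$ is white in $(t,v,v_*)$. Tested against $\phi$, the noise has quadratic variation
\begin{equation}\label{bracket}
\eps\iint Aff_*|\tn\phi|^2\dd v\dd v_*\dd t .
\end{equation}
For $\eps=1/N$ this is also the quadratic variation of the empirical measure of the Kac-like Landau particle system, see \cite[Section 1.1]{DHW26}.

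\subsection{The regularised model and the fluctuation problem}
Equation \eqref{ideal} is supercritical. Duong, He and Wu \cite{DHW26} replaced $\dot W$ by $K$ smooth antisymmetric modes $g_k$, and the square root by a Lipschitz function $\sigma$. This gives the Stratonovich equation
\begin{equation}\label{spde}
\mathrm df=Q(f)\dd t-\sqrt\eps\sum_{k=1}^K\tn\cdot\big(G_k\,\sigma(f)\sigma(f_*)\big)\circ\mathrm dB^k,\qquad G_k=\sqrt A\,\Pi g_k .
\end{equation}
(Their intensity is $4\eps$ in our notation.) They constructed weak solutions for $\gamma\in(-2,0)$, fixed $K$ and $\sigma$, and small $\eps$. They presented this as the first step of a programme: to let $(\eps,K,\sigma)\to(0,\infty,\sqrt{\cdot}\,)$ jointly, to derive the rate function conjectured by macroscopic fluctuation theory, and to identify the Gaussian fluctuations. These two questions, and the extension to other collision kernels, are listed as open in \cite{Wu26}. They are the subject of this paper.

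\subsection{Main results}
Fix $T>0$. The assumptions and the notion of solution are stated in Section \ref{sec:pre}.

\begin{theorem}[Existence]\label{thm:ex}
Let $\gamma\in[-3,0)$, $\eps>0$ and $K\in\mathbb N$, and let Assumptions \ref{ass:g} and \ref{ass:sigma} hold. For every probability density $f_0$ of finite energy and entropy, \eqref{spde} has an entropy solution with initial datum $f_0$.
\end{theorem}

We now let $K=K_\eps$ and $\sigma=\sigma_\eps$ depend on $\eps$, in the regime
\begin{equation}\label{scaling}
K_\eps\to\infty,\qquad \sigma_\eps(s)\to\sqrt s\ \text{ for all }s\ge0,\qquad \kappa:=\eps\,\lambda_{\sigma_\eps}\sum_{k\le K_\eps}\|G_k\|_*^2\to0 .
\end{equation}
Here $\|\cdot\|_*$ is a weighted $C^2$ norm, and $\lambda_\sigma$ is defined in \eqref{lambda}. For the standard regularisation of the square root below a density $r_0$, one has $\lambda_\sigma\lesssim1+|\log r_0|$.

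The rate function is defined through the skeleton equation:
\begin{equation}\label{rate}
I(f)=\inf\Big\{\frac12\int_0^T\!\!\iint|g|^2\ :\ \partial_tf=Q(f)-\tn\cdot\big(\sqrt{Aff_*}\,g\big)\Big\}.
\end{equation}
We set $I(f)=+\infty$ unless $f$ is admissible, which means that it starts from $f_0$ and has controlled energy, entropy and dissipation (Definition \ref{def:adm}). Let $\X$ be the space of weakly continuous curves of probability measures which have a density for almost every time. It carries the topology of uniform weak convergence together with strong convergence in $L^1([0,T]\times\R^3)$.

\begin{theorem}[Large deviations]\label{thm:ldp}
Let $\gamma\in[-3,0)$, and let Assumptions \ref{ass:g}--\ref{ass:f0} and \eqref{scaling} hold. Let $f^\eps$ be any entropy solutions of \eqref{spde} with initial datum $f_0$. Then $I$ has compact sublevel sets in $\X$, and for every closed set $C$ and every open set $O$,
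\[
\limsup_{\eps\to0}\eps\log\PP(f^\eps\in C)\le-\inf_CI,\qquad
\liminf_{\eps\to0}\eps\log\PP(f^\eps\in O)\ge-\inf_OI .
\]
Moreover, for every admissible path $f$,
\begin{equation}\label{edp}
2I(f)=\cH(f_T)-\cH(f_0)+\frac12\int_0^T\cD(f_t)\dd t+\inf\Big\{\int_0^T\!\!\iint|m|^2:\ \partial_tf+\tn\cdot\big(\sqrt{Aff_*}\,m\big)=0\Big\}.
\end{equation}
\end{theorem}

The action \eqref{rate} is the one obtained formally by Feliachi and Bouchet \cite{FB21}. The right-hand side of \eqref{edp} is the energy--dissipation functional of the gradient flow in \cite{CDDW24}. The initial data covered include Maxwellians, finite mixtures of Maxwellians, and densities with exponential or sufficiently fast polynomial decay.

For the Gaussian fluctuations we take $\gamma=-3$ and a positive solution $\bar f$ of \eqref{landau} with
\begin{equation}\label{reg}
\bar f\in C([0,T];\mathcal S(\R^3)),\qquad |\nabla^k\log\bar f_t(v)|\le C\jb v^k\quad(k=1,2).
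\end{equation}
Let $L_t$ be the linearisation of $Q$ at $\bar f_t$.

\begin{theorem}[Gaussian fluctuations]\label{thm:clt}
Let $\gamma=-3$ and let $\bar f$ satisfy \eqref{reg}. Let Assumptions \ref{ass:g} and \ref{ass:sigma} and \eqref{scaling} hold, with $\kappa=o(\sqrt\eps)$. Let $f^\eps$ be any entropy solutions of \eqref{spde} with initial datum $\bar f_0$. Then, for $t_1,\dots,t_n\in[0,T]$ and $\phi^1,\dots,\phi^n\in C_c^\infty(\R^3)$, the vector
\[
\big(\eps^{-1/2}\jb{f^\eps_{t_i}-\bar f_{t_i},\phi^i}\big)_{i\le n}
\]
converges in law to a centred Gaussian vector with covariance
\[
\int_0^{t_i\wedge t_j}\!\!\iint A\bar f_s\bar f_{s*}\,\tn\phi^i_s\cdot\tn\phi^j_s\dd v\dd v_*\dd s .
\]
Here $\phi^i_s$ solves $\partial_s\phi^i_s+L_s^*\phi^i_s=0$ on $[0,t_i]$ with $\phi^i_{t_i}=\phi^i$.
\end{theorem}

The limit is the law of the solution of $\partial_t\eta=L_t\eta-\tn\cdot(\sqrt{A\bar f\bar f_*}\,\dot W)$ with $\eta_0=0$. Its noise has the particle covariance \eqref{bracket}.

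\begin{remark}\rm
(i) Condition \eqref{reg} holds for large non-equilibrium data. Let $f_0$ satisfy Assumption \ref{ass:f0} with $c_0>0$, and with all derivatives of $\psi$ bounded. The solution is then global and of Schwartz class by \cite[Theorem 1.2]{GS25}, and up to $t=0$ by the local theory in Gaussian-weighted Sobolev spaces of \cite{HST19}. The logarithmic bounds are \cite[Proposition 1.6]{FW26}, after a translation and a scaling. That proposition propagates them from any $f_0$ that satisfies them and lies below a Gaussian.

(ii) The scaling conditions of both theorems hold, for instance, if $\sum_{k\le K_\eps}\|G_k\|_*^2\le\eps^{-1/4}$ and $r_0=\exp(-\eps^{-1/8})$. The square root therefore has to be modified only at exponentially small densities.

(iii) We do not prove uniqueness for \eqref{spde}, and we do not treat $\sigma=\sqrt\cdot$ at fixed $\eps$. We make no claim that \eqref{scaling} is optimal, and we prove no limit theorem for the particle system itself.
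\end{remark}

\subsection{Analytic obstacles and the strategy of the proof}
The main difficulty is the lower bound in Theorem \ref{thm:ldp}. For local Dean--Kawasaki equations it follows from uniqueness for the skeleton equation, which comes from an $L^1$ contraction \cite{FG23}. Here the coefficients are nonlocal and singular, and no such contraction is available. We show instead that every path of finite cost can be approximated, together with its cost, by paths along which uniqueness is elementary. The proof has five steps.
\begin{itemize}
\item\textbf{Step 1.} In every It\^o formula that we use, the correction terms combine into expressions with no derivative of $f$, of size $O(\kappa)$. This gives existence and a pathwise entropy inequality.
\item\textbf{Step 2.} Exponential martingales give exponential tightness and the upper bound.
\item\textbf{Step 3.} We approximate a path of finite cost by compactly supported perturbations of $f_0$. Gaussian mollification alone does not work, because it moves flux away from the diagonal, where singular collisions make flux cheap. We remove from the Gaussian kernel a part which the Landau gradient does not see. Cutting off large velocities then creates a source term, which we absorb in a reservoir of mass sent out during an initial layer. The reservoir is cheap because finite cost propagates the moment of order $2-\gamma$.
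\item\textbf{Step 4.} A feedback change of measure and a relative entropy estimate give the lower bound along these paths.
\item\textbf{Step 5.} A quantitative relative entropy estimate around $\bar f$ shows that the nonlinearity contributes only $O(\kappa)$. This gives Theorem \ref{thm:clt}.
\end{itemize}

\subsection{Comments on the literature}

\step{The Landau equation.} Our solutions are stochastic versions of Villani's $H$-solutions \cite{Vil98}. Lemma \ref{lem:coer} is a version of Desvillettes' estimate \cite{Des15}, and its proof follows his idea. The description of the Landau operator by rotations acting on $f\otimes f$ is central in \cite{GS25}. Duong and He \cite{DH26} observed that the cross-product Landau gradient commutes with Gaussian mollification, and used this to prove the entropy chain rule for kernels regularised on the diagonal. Lemma \ref{lem:moll} starts from their observation and treats the singular kernels. Weak--strong stability in relative entropy for \eqref{landau} is due to Tabary \cite{Tab25b}. Section \ref{sec:clt} uses the same mechanism, and the cancellation in Lemma \ref{lem:ws} is of the type used in \cite{JW18}. For the particle system with Coulomb interaction, propagation of chaos was proved in \cite{FW25,Tab25a}, and with a rate in \cite{FW26}.

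\step{Fluctuating hydrodynamics and macroscopic fluctuation theory.} We refer to \cite{BDGJL15} for the general theory. Lower bounds by change of measure and density of smooth paths go back to \cite{KOV89}; see \cite{Mar10} for stochastic conservation laws. The density step cannot be taken for granted. For the Landau--Lifshitz--Navier--Stokes equations, the lower bound of \cite{GHW23} is restricted to the closure of a weak--strong uniqueness class. For Kac's jump process, the predicted rate function can fail \cite{Hey23}.

\step{SPDEs with conservative noise.} The Dean--Kawasaki equation with white noise has only atomic solutions \cite{KLR19}, which is one reason to study a joint limit. With correlated noise, well-posedness, large deviations and a central limit theorem were proved in \cite{FG24}, \cite{FG23} and \cite{CF25}. These works concern local mobilities.

\subsection{Structure of the paper}
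Section \ref{sec:pre} contains the assumptions, the definitions and three deterministic estimates. Steps 1--5 are carried out in Sections \ref{sec:ex}--\ref{sec:clt}, in this order.

\section{Preliminaries}\label{sec:pre}

We put
\[
F=ff_*,\qquad \alpha=|z|^\gamma,\qquad p=2-\gamma,\qquad \jb v=(1+|v|^2)^{1/2},\qquad M_q(f)=\int\jb v^qf .
\]
The product and norm of $L^2(\R^6)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_T$ is the norm of $L^2([0,T]\times\R^6)$. A field on $\R^6$ is \emph{symmetric} if it is invariant under $v\leftrightarrow v_*$, and \emph{tangential} if it is orthogonal to $z$. We fix a radial cut-off $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, with $\sqrt\chi$ and $\sqrt{1-\chi}$ smooth. We set $\chi_R=\chi(\cdot/R)$.

We use the cross-product form of the Landau gradient. For $\Phi$ on $\R^6$ and $\phi$ on $\R^3$ let
\[
\cR\Phi=z\times(\nabla_v-\nabla_{v_*})\Phi,\qquad \cR\phi=\cR(\phi+\phi_*),\qquad \Lambda=\sqrt\alpha\,\cR .
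\]
The components of $\cR$ are divergence-free vector fields which generate the rotations of $z$. With $\hat z=z/|z|$ we have $\Lambda\phi=\sqrt A\,\hat z\times\tn\phi$, so passing from $\sqrt A\,\tn$ to $\Lambda$ is an isometry. If $\nabla\phi$ and $\nabla^2\phi$ are bounded, then
\begin{equation}\label{Lphi}
|\Lambda\phi|^2\lesssim\min(|z|^{4+\gamma},|z|^{2+\gamma})\lesssim\jb z^{(2+\gamma)_+}.
\end{equation}
We define
\[
\xi=\xi(f)=2\Lambda\sqrt F,\qquad \cD(f)=\tfrac12\|\xi\|^2,\qquad \jb{Q(f),\phi}=-\tfrac12(\sqrt F\Lambda\phi,\xi).
\]
Here $\cD(f)=\infty$ unless the distribution $\cR\sqrt F$ is a function and $\xi\in L^2$. In that case $\cR F=\sqrt{F/\alpha}\,\xi$, and $\xi$ is symmetric, tangential, and zero where $F=0$.

\subsection{Assumptions}

\begin{assumption}[Noise modes]\label{ass:g}
The family $(g_k)_{k\ge1}$ is an orthonormal basis of the antisymmetric fields in $L^2(\R^6;\R^3)$, and $g_k\in C_c^\infty(\{z\ne0\})$.
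\end{assumption}
Such bases exist by the Gram--Schmidt procedure. We set $\|G\|_*=\sup\,\jb v^6\jb{v_*}^6\sum_{|\beta|\le2}|\partial^\beta G|$.

\begin{assumption}[Noise amplitude]\label{ass:sigma}
The function $\sigma\in C^1([0,\infty))$ is non-decreasing, has bounded derivative, and satisfies $0\le\sigma(s)\le\sqrt s$.
\end{assumption}
This includes the amplitudes of \cite{DHW26}. We define the finite constant
\begin{equation}\label{lambda}
\lambda_\sigma=1+\sup_{s>0}\frac1{1+s}\Big(\sigma(s)\sigma'(s)+\int_0^s\sigma'(r)\Big(\sigma'(r)+\frac{\sigma(r)}r\Big)\dd r\Big).
\end{equation}
If $\sigma'(s)\lesssim(s+r_0)^{-1/2}$, then $\lambda_\sigma\lesssim1+|\log r_0|$.

\begin{assumption}[Initial datum for the lower bound]\label{ass:f0}
The probability density $f_0$ has the form $\exp(-c_0|v|^2+\psi)$, where $c_0\ge0$ and $\psi\in C^2$ has bounded first and second derivatives. Moreover $M_p(f_0)<\infty$.
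\end{assumption}

\subsection{Auxiliary coefficients}
Put $e_k=\hat z\times g_k$ and $\mathsf P_Kh=\sum_{k\le K}(e_k,h)e_k$. Since $(e_k,h)=(g_k,h\times\hat z)$, we have
\begin{equation}\label{bessel}
\sum_{k\le K}(e_k,h)^2\le\|h\|^2,\qquad\|\mathsf P_Kh\|\le\|h\|,\qquad\mathsf P_Kh\to\mathsf Ph\quad(K\to\infty),
\end{equation}
where $\mathsf P$ is the projection onto symmetric tangential fields. Write $\sigma=\sigma(f)$ and $\sigma_*=\sigma(f_*)$. Let $\ell(s)=\int_0^s\sigma(r)r^{-1}\dd r\le2\sqrt s$, and set
\begin{gather*}
U_k=2\int G_k\sigma_*\dd v_*,\qquad X_k=-\nabla\cdot(\sigma U_k),\qquad y_k^\phi=\int G_k\cdot(\nabla\phi-\nabla\phi_*)\sigma_*\dd v_*,\\
n_k(\phi)=\jb{X_k,\phi}=(e_k,\sigma\sigma_*\Lambda\phi),\qquad \fh_k=-\int\ell(f)\,\nabla\cdot U_k .
\end{gather*}
The noise in \eqref{spde} is $\sqrt\eps\sum_kX_k\circ\mathrm dB^k$. For a continuous function $b$ let $\Psi_b(s)=\int_0^sb\sigma'$, and define
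\[
\cB_k(b,y)=\int\Big(\Psi_b(f)\,\nabla\cdot(yU_k)-b(f)\sigma(f)\,y\,\nabla\cdot U_k\Big)\dd v .
\]
For $f\in H^1$ and bounded $b$, an integration by parts gives $\cB_k(b,y)=\int y\,b(f)X_k$. The derivative of $n_k(\phi)$ in the direction $X_k$ is therefore $2\cB_k(\sigma',y_k^\phi)$. This determines the Stratonovich correction.

Let $f$ be a probability density. Then $U_k$ and its first two derivatives are $O(\|G_k\|_*\jb v^{-6})$. If $b=\sigma'$, or if $0\le b(s)\le\sigma(s)/s$, then $\Psi_b+b\sigma\le2\lambda_\sigma(1+s)$, and so
\begin{equation}\label{Bbound}
|\cB_k(b,y)|\lesssim\lambda_\sigma\|G_k\|_*\|y\|_{C^1_b}.
\end{equation}
Consequently, if $|\nabla\phi|+|\nabla^2\phi|\lesssim\jb v^4$, then
\begin{equation}\label{corr}
|\fh_k|+|n_k(\phi)|+\|y_k^\phi\|_{C_b^1}\lesssim\|G_k\|_*,\qquad \eps\sum_{k\le K}|\cB_k(\sigma',y_k^\phi)|\lesssim\kappa .
\end{equation}

\subsection{Definition of solutions}

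\begin{definition}\label{def:adm}
A path $f\in\X$ is \emph{admissible} if it starts from $f_0$, if $M_2(f_t)\le M_2(f_0)$ for all $t$, and if $\sup_t\cH(f_t)+\int_0^T\cD(f_t)\dd t<\infty$. A field $m\in L^2([0,T]\times\R^6;\R^3)$ is a \emph{flux} of $f$ if
\begin{equation}\label{flux}
\jb{f_t,\phi}=\jb{f_0,\phi}+\int_0^t(\sqrt F\Lambda\phi,m)\dd s\qquad\text{for all }t\text{ and all }\phi\in C_c^\infty(\R^3).
\end{equation}
\end{definition}

The precise meaning of \eqref{rate} is $I(f)=\inf\frac12\|m+\frac12\xi\|_T^2$, where the infimum runs over the fluxes of $f$. Symmetrising $m$ and setting it to zero on $\{F=0\}$ preserves \eqref{flux} and $(m,\xi)$, and does not increase $\|m\|$. We always assume that this has been done.

\begin{definition}\label{def:sol}
An \emph{entropy solution} of \eqref{spde} is an adapted process $f$ with admissible paths, defined on a stochastic basis with independent Brownian motions $B^1,\dots,B^K$. It is required that almost surely, for all $t\in[0,T]$ and $\phi\in C_c^\infty(\R^3)$,
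\begin{gather}
\jb{f_t,\phi}=\jb{f_0,\phi}+\int_0^t\jb{Q(f),\phi}\dd s+\sqrt\eps\sum_{k\le K}\int_0^tn_k(\phi)\dd B^k+\eps\sum_{k\le K}\int_0^t\cB_k(\sigma',y_k^\phi)\dd s,\label{weak}\\
\cH(f_t)+\int_0^t\cD(f)\dd s\le\cH(f_0)+\sqrt\eps\sum_{k\le K}\int_0^t\fh_k\dd B^k+C_*\kappa t .\label{ent}
\end{gather}
Here $C_*$ is the absolute constant found in Section \ref{sec:ex}.
\end{definition}

By truncation, mollification and \eqref{Lphi}, both \eqref{flux} and \eqref{weak} extend to time-dependent $\phi$ with $\nabla\phi$, $\nabla^2\phi$ bounded and $\partial_t\phi\in L^1(0,T;C_b)$. The usual term $\int\jb{f,\partial_t\phi}$ is then added.

\subsection{Three deterministic estimates}
For $f\ge0$ put
\[
\cI(f)=\int\jb v^\gamma\,\frac{|\nabla f|^2+|v\times\nabla f|^2}f+M_2(f).
\]

\begin{lemma}[Coercivity]\label{lem:coer}
Let $f$ be a probability density with $M_2(f)\le r$ and $\cH(f)\le r$, and let $\cR\sqrt F\in L^2_{\rm loc}$. There are $R_0$ and $C$, depending only on $r$, such that
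\begin{equation}\label{coer}
|\nabla f|+|v\times\nabla f|\le C\sqrt f\Big(\int_{|v_*|\le R_0}|\cR\sqrt F|^2\dd v_*\Big)^{1/2}+C\jb vf\quad\text{a.e.}
\end{equation}
In particular $\sqrt f\in H^1_{\rm loc}$ and $\cI(f)\le C(1+\cD(f))$.
\end{lemma}

\begin{proof}
For $\theta\in C_c^\infty(\R^3)$ let $\mu_\theta(v)=\int z\,\theta_*f_*\dd v_*$. In the sense of distributions in $v$,
\begin{equation}\label{coerid}
\int\theta_*\,\cR F\dd v_*=\mu_\theta\times\nabla f+f\int(z\times\nabla\theta_*)f_*\dd v_* .
\end{equation}
Choose $R_0$ such that $\theta^0=\chi_{R_0/2}$ satisfies $\int\theta^0f\ge\frac12$. Put $\bar v=\int v\theta^0f/\int\theta^0f$ and $\theta^i=(v-\bar v)_i\theta^0$ for $i=1,2,3$. For these four functions, \eqref{coerid} and $\cR F=2\sqrt F\cR\sqrt F$ show that $|\mu_\theta\times\nabla f|$ is bounded by the right-hand side of \eqref{coer}.

The vectors $-\mu_{\theta^i}$ are the columns of the constant matrix $\Sigma=\int\theta^0(v-\bar v)\otimes(v-\bar v)f$. The entropy and energy bounds make $f$ uniformly integrable, so $f$ gives small mass to thin slabs in $B_{R_0}$. Hence $\Sigma\ge c(r)\,\mathrm{Id}$, which bounds $|\nabla f|$. Since $\mu_{\theta^0}=(v-\bar v)\int\theta^0f$, we also bound $|v\times\nabla f|$. The last assertion follows from $\jb v^\gamma\lesssim\alpha$ for $|v_*|\le R_0$.
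\end{proof}

Put $\mathsf s=\sigma\sigma_*/\sqrt F\in[0,1]$, with $\mathsf s=0$ where $F=0$. When Lemma \ref{lem:coer} applies we may integrate by parts in $\fh_k$, which gives
\begin{equation}\label{hk}
\fh_k=\int U_k\cdot\frac{\sigma}f\nabla f=(e_k,\mathsf s\,\xi),\qquad\text{and so}\qquad\sum_k\fh_k^2\le2\cD(f).
\end{equation}

\begin{lemma}[Compactness]\label{lem:comp}
\begin{enumerate}
\item[(a)] A weakly equicontinuous sequence of paths on which $\sup_t(M_2+\cH)+\int_0^T\cD$ is bounded is relatively compact in $\X$.
\item[(b)] Let $f^n\to f$ in $\X$ with bounded energy. Then $\cH(f_t)\le\liminf\cH(f^n_t)$ for every $t$. If $\|\xi(f^n)\|_T$ is bounded, then $\xi(f^n)\rightharpoonup\xi(f)$ in $L^2$.
\item[(c)] In the setting of (b), let $|Y_t|^2\le c(t)\jb z^q$ with $c\in L^1(0,T)$ and $q<2$. Then $\sqrt{F^n}\,Y\to\sqrt F\,Y$ in $L^2$. The same holds with $\sigma_n(f^n)\sigma_n(f^n_*)$ in place of $\sqrt{F^n}$, if the $\sigma_n$ satisfy Assumption \ref{ass:sigma} and converge pointwise to the square root.
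\end{enumerate}
Parts (a) and (b) remain true if, along the sequence, $\alpha$ is replaced by $\alpha_n=(|z|^2+1/n)^{\gamma/2}\chi_n(z)$.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem gives a subsequence which converges weakly, uniformly in time. By \eqref{coer}, $\nabla f^n$ is bounded in $L^1([0,T]\times B_R)$ for every $R$. This uses only a local lower bound on the kernel, so it also holds for $\alpha_n$. Hence $f^n$ is within $C_R\delta$ of its mollification at scale $\delta$ in $L^1([0,T]\times B_R)$, and these mollifications converge. The energy controls the tails, and (a) follows.

In (b), the lower semicontinuity of $\cH$ under an energy bound is classical. We have $\sqrt{F^n}\to\sqrt F$ in $L^2$, and this identifies the weak limit of $\xi(f^n)$. Part (c) is Vitali's theorem, since the energy bound makes $F^n|Y|^2$ uniformly integrable.
\end{proof}

\begin{lemma}[The moment of order $p$]\label{lem:mom}
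The functions $\phi_n=(\jb v^{-p}+1/n)^{-1}$ satisfy, uniformly in $n$,
\begin{equation}\label{weight}
|\Lambda\phi_n|^2\lesssim\phi_n\jb{v_*}^2+\phi_{n*}\jb v^2 .
\end{equation}
If $M_p(f_0)<\infty$ and the admissible path $f$ has a flux, then $\sup_tM_p(f_t)<\infty$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_n$, $s=\jb v$ and $s_*=\jb{v_*}$, and assume $s\ge s_*$. We have $\nabla\phi=k(s)v$ with $|k|+s|k'|\lesssim\phi/s^2$. Hence $\cR\phi=(k-k_*)\,v\times v_*$. If $s\ge2s_*$, then $|z|\ge s/2$, and $\phi\le s^p$ gives
\[
|\Lambda\phi|^2\lesssim s^\gamma\Big(\frac{\phi^2}{s^4}+\frac{\phi_*^2}{s_*^4}\Big)s^2s_*^2\le\phi s_*^2+\phi_*s^2 .
\]
If $s\le2s_*$, then $|k-k_*|\lesssim\phi|z|/s^3$ and $|v\times v_*|\le s|z|$. Thus $|\Lambda\phi|^2\lesssim|z|^{4+\gamma}\phi^2/s^4\lesssim\phi s_*^2$. This proves \eqref{weight}.

By \eqref{flux}, the finite number $y=\sup_t\jb{f_t,\phi_n}$ satisfies $y\le M_p(f_0)+C\|m\|_T\sqrt y$. It is therefore bounded uniformly in $n$.
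\end{proof}

\section{Existence of entropy solutions}\label{sec:ex}

We prove Theorem \ref{thm:ex} in four steps. The parameters $\eps$, $K$ and $\sigma$ are fixed.

\step{Step 1: An approximate equation.}
Let $\alpha_n$ be as in Lemma \ref{lem:comp}. Put $a_n=\alpha_n|z|^2\Pi\in C_c^\infty$ and $b_n=\nabla\cdot a_n$. Define $\sigma_n$ by $\sigma_n(0)=0$ and $\sigma_n'=\sigma'\omega_n$, where the functions $\omega_n\in C_c((0,\infty);[0,1])$ increase to $1$. Extend $\sigma_n$ by zero to negative arguments. Then $\sigma_n$ is bounded and $\lambda_{\sigma_n}\le\lambda_\sigma$. In Steps 1--3, all noise coefficients are built from $\sigma_n$. For $f\in L^2$ put
\[
\bar a=\tau\,a_n*f_+,\qquad\bar b=\tau\,b_n*f_+,\qquad\tau=\min\Big(1,\frac{\|a_n\|_\infty+\|b_n\|_\infty}{|a_n*f_+|+|b_n*f_+|}\Big).
\]
Let $f_0^n$ be the Gaussian mollification of $f_0$ at scale $1/n$, and consider
\begin{equation}\label{approx}
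\mathrm df=\nabla\cdot\big((n^{-1}+\bar a)\nabla f-\bar bf\big)\dd t+\sqrt\eps\sum_kX_k\dd B^k+\eps\sum_kC_k\dd t,\qquad f|_{t=0}=f_0^n .
\end{equation}
Here $\jb{C_k,\phi}=\int y_k^\phi\,\sigma_n'(f)X_k$. For $f\in H^1$, $C_k$ is the divergence of an $L^2$ field.

Let $\Phi\in C^2(\R)$ with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. Put $\ell_\Phi(s)=\int_0^s\Phi''\sigma_n$ and $w_k=\int\ell_\Phi(f_*)\nabla_{v_*}\cdot G_k\dd v_*$. For $f\in H^1$ we have
\[
y_k^{\Phi'(f)}=\tfrac12\Phi''(f)\,U_k\cdot\nabla f+w_k,\qquad \sigma_n'(f)\,U_k\cdot\nabla f+X_k=-\sigma_n(f)\,\nabla\cdot U_k .
\]
These two identities give
\begin{equation}\label{cancel}
\begin{gathered}
\jb{X_k,\Phi'(f)}=-\int\ell_\Phi(f)\nabla\cdot U_k,\\
\jb{C_k,\Phi'(f)}+\frac12\int\Phi''(f)X_k^2=\cB_k(\sigma_n',w_k)-\frac12\cB_k(\Phi''\sigma_n,\nabla\cdot U_k).
\end{gathered}
\end{equation}
No derivative of $f$ appears on the right-hand sides.

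Project \eqref{approx} onto the span of finitely many Hermite functions. The resulting SDE has continuous coefficients, and so has a weak solution up to explosion. For $\Phi(s)=s^2/2$, both right-hand sides of \eqref{cancel} are bounded by $C_n(1+\|f\|_{L^2})$. The projection only decreases $\|X_k\|_{L^2}$. The first term of \eqref{approx} contributes at most $-\frac1{2n}\|\nabla f\|_{L^2}^2+C_n\|f\|_{L^2}^2$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities therefore exclude explosion. They also bound all moments of the norm in $L^\infty_tL^2_v\cap L^2_tH^1_v$, uniformly in the projection.

Each Hermite coefficient is then uniformly H\"older continuous in time, in probability. So the laws are tight in $L^2_tL^2_{\rm loc}\cap C_t(L^2_{\rm weak})$, and in $L^2_tH^1_v$ with its weak topology. The bounded coefficients $\bar a$, $\bar b$, $n_k(\phi)$ and $\jb{C_k,\phi}=\cB_k(\sigma_n',y_k^\phi)$ converge when $f$ converges in $L^2_{\rm loc}$. The Skorokhod--Jakubowski theorem \cite{Jak97} thus gives a probabilistic weak solution $f\in L^\infty_tL^2_v\cap L^2_tH^1_v$ of \eqref{approx}. Here, and in Step 4, we use that stochastic integrals converge in probability when the Brownian motions converge uniformly and the integrands converge in $L^2(0,T)$ \cite[Lemma 2.1]{DGT11}. The convergence is uniform in time because our integrands are bounded. It\^o's formula for $\int\Phi(f)$ applies to this solution, for every $\Phi$ as above \cite{Kry13}.

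\step{Step 2: Non-negativity, mass and energy.}
Take $\Phi(s)=s_-^4/(1+s^2)$. This function is convex and satisfies $s^2\Phi''\lesssim\Phi$ and $\Phi''\sigma_n=0$. All terms in \eqref{cancel} vanish, and
\[
\frac{\mathrm d}{\mathrm dt}\int\Phi(f)\le\frac n4\|\bar b\|_\infty^2\int\Phi''(f)f^2\le C_n\int\Phi(f).
\]
Hence $f\ge0$.

Let $B$ be a ball such that $G_1,\dots,G_K$ are supported in $B\times B$. A test function which agrees on $B$ with a linear combination of $1$ and $|v|^2$ sees neither the noise nor the correction. Test with $\jb v^2e^{-\vartheta/R}$, where $\vartheta\ge0$ is smooth, vanishes on $B$, and equals $|v|$ for large $v$. Almost surely $\bar a$ is Lipschitz in $v$, uniformly in $t$. Gr\"onwall's inequality, with constants independent of $R\ge1$, then shows that $\sup_tM_2(f_t)<\infty$. Testing with $\chi_R$ and letting $R\to\infty$ shows that the mass stays equal to $1$, so that $\tau=1$. Testing with $|v|^2\chi_R$ gives $M_2(f_t)=M_2(f_0^n)+6t/n$.

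\step{Step 3: The entropy inequality.}
For $\iota>0$ take $\Phi''(s)=1/(s_++\iota)$. On $s\ge0$ we have
\[
\Phi(s)=s\log(s+\iota)+\iota\log(1+s/\iota)-s(1+\log\iota).
\]
By conservation of mass, $\int\Phi(f_t)-\int\Phi(f_0^n)\to\cH(f_t)-\cH(f_0^n)$ as $\iota\to0$. We have $\Phi''\sigma_n\le\sigma_n(s)/s$ and $\|w_k\|_{C_b^1}\lesssim\|G_k\|_*$. So by \eqref{cancel} and \eqref{Bbound}, the total It\^o correction is at most $C_*\kappa t$, with an absolute constant $C_*$. The drift is
\[
-\int\frac{\nabla f\cdot(n^{-1}+\bar a)\nabla f}{f+\iota}+\int\frac f{f+\iota}\,\bar b\cdot\nabla f .
\]
By monotone and dominated convergence it tends to $-n^{-1}\int|\nabla f|^2/f-\cD_n(f)$, where $\cD_n$ is the dissipation for the kernel $\alpha_n$. Also $\ell_\Phi\uparrow\ell$. We obtain \eqref{ent} with $\cD_n$, $\sigma_n$ and $f^n_0$.

\step{Step 4: The limit $n\to\infty$.}
Denote the solution by $f^n$. We have $\cH(f_0^n)\le\cH(f_0)$, and $\fh_k$ is bounded. So the random variables $S_n=\sup_t|\cH(f_t^n)|+\int_0^T\cD_n(f^n)$ are bounded in $L^1(\Omega)$. Tested against $\phi\in C_c^\infty$, the collision term is $O(\cD_n^{1/2})$ by \eqref{Lphi}. Together with \eqref{corr}, this bounds $\jb{f^n,\phi}$ in $C^{1/3}[0,T]$ in probability. By Lemma \ref{lem:comp}, the laws of $(f^n,B,S_n)$ are tight in $\X\times C([0,T];\R^K)\times\R$.

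Pass to an almost surely convergent representation of a subsequence. The collision term converges, as the product of $\sqrt{F^n}\sqrt{\alpha_n}\,\cR\phi$, which converges strongly, and $2\sqrt{\alpha_n}\,\cR\sqrt{F^n}$, which converges weakly. The functions $\sigma_n$, $\sigma_n\sigma_n'$, $\int_0^s(\sigma_n')^2$ and $\int_0^s\sigma_n(r)r^{-1}\dd r$ converge locally uniformly and are $O(1+s)$. Hence $n_k(\phi)$, $\fh_k$ and $\cB_k(\sigma_n',y_k^\phi)$ converge in $L^2(0,T)$. The viscous term vanishes, and we obtain \eqref{weak}. The energy bound and \eqref{ent} follow by lower semicontinuity. \qed

\section{Exponential estimates and the upper bound}\label{sec:up}

This section only needs $f_0$ to have finite energy and entropy. For a continuous local martingale $N$ with $N_0=0$, and for $\lambda,a>0$, we recall that
\begin{equation}\label{expmart}
\PP\Big(\sup_t\big(N_t-\tfrac\lambda2[N]_t\big)\ge a\Big)\le e^{-\lambda a}.
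\end{equation}

\begin{proposition}[Exponential tightness]\label{prop:tight}
For every $r\ge1$ there is a compact set $\cK_r\subset\X$ of admissible paths, on which $\sup_t\cH+\int_0^T\cD$ is bounded, such that $\PP(f^\eps\notin\cK_r)\le2e^{-r/\eps}$ whenever $\eps,\kappa\le1$.
\end{proposition}

\begin{proof}
By \eqref{hk}, the martingale in \eqref{ent} has bracket at most $2\eps\int_0^t\cD$. Apply \eqref{expmart} with $\lambda=1/(2\eps)$ and $a=2r$. Outside an event of probability $e^{-r/\eps}$,
\begin{equation}\label{Kr}
\cH(f_t)+\frac12\int_0^t\cD\le\cH(f_0)+C_*T+2r\qquad\text{for all }t .
\end{equation}
Let $(\phi_j)$ be dense in $C_c^\infty(\R^3)$. When \eqref{Kr} holds, the finite variation part of $\jb{f,\phi_j}$ is bounded in $C^{1/3}$ by a constant depending on $j$ and $r$. By \eqref{bessel} and \eqref{Lphi}, the martingale part is $\sqrt\eps$ times a Brownian motion run with a $C_j$-Lipschitz clock. Fernique's theorem gives a constant which its $C^{1/3}$ norm exceeds with probability at most $2^{-j}e^{-r/\eps}$, for all $\eps\le1$. Let $\cK_r$ be the set of admissible paths which satisfy \eqref{Kr} and the resulting H\"older bounds for all $j$. It is compact by Lemma \ref{lem:comp}.
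\end{proof}

For admissible $f$ and $\phi\in C_c^\infty([0,T]\times\R^3)$ put
\[
\cJ(f,\phi)=\jb{f_T,\phi_T}-\jb{f_0,\phi_0}-\int_0^T\big(\jb{f,\partial_t\phi}+\jb{Q(f),\phi}\big)\dd t-\frac12\|\sqrt F\Lambda\phi\|_T^2 .
\]
The Riesz representation theorem, applied in the closure of the space of fields $\sqrt F\Lambda\phi$, gives
\begin{equation}\label{dual}
I(f)=\sup_\phi\cJ(f,\phi).
\end{equation}
By Lemma \ref{lem:comp}, each $\cJ(\cdot,\phi)$ is continuous on $\cK_r$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ldp}]
Let $N$ be the martingale in \eqref{weak}. By \eqref{bessel}, $[N]_T\le\eps\|\sqrt F\Lambda\phi\|_T^2$. Together with \eqref{corr}, this gives $\cJ(f^\eps,\phi)\le N_T-[N]_T/(2\eps)+C_\phi\kappa$. Hence
\[
\E\exp\big(\cJ(f^\eps,\phi)/\eps\big)\le\exp(C_\phi\kappa/\eps).
\]
Let $a<\inf_CI$. By \eqref{dual} and compactness, finitely many of the sets $\{\cJ(\cdot,\phi)>a\}$ cover $C\cap\cK_r$. Chebyshev's inequality and Proposition \ref{prop:tight} give $\limsup\eps\log\PP(f^\eps\in C)\le-\min(a,r)$. Now let $r\to\infty$ and $a\uparrow\inf_CI$.
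\end{proof}

\section{Approximation of paths of finite cost}\label{sec:app}

From now on, until the end of Section \ref{sec:low}, Assumption \ref{ass:f0} is in force. For a symmetric field $J$ put
\[
j[J]=2\int J\times z\dd v_*,\qquad\text{so that}\qquad\iint J\cdot\cR\phi=\int j[J]\cdot\nabla\phi .
\]

\begin{definition}
A path $\bar f$ is \emph{regular} if it is positive on $[0,T]\times\R^3$ and
\begin{equation}\label{regular}
\bar f_t=f_0-\int_0^t\nabla\cdot j[\bar J_s]\dd s .
\end{equation}
Here $\bar J$ is symmetric, is supported in a fixed ball of $\R^6$, and belongs to $L^2(0,T;C^k)$ for every $k$.
\end{definition}

A regular path equals $f_0$ outside a ball, and conserves mass and energy. It is admissible, with flux $\bar m=\bar J/\sqrt{\alpha\bar F}$. Differentiating its entropy gives
\begin{equation}\label{chainreg}
\cH(\bar f_T)-\cH(f_0)=\int_0^T(\bar m,\xi(\bar f))\dd t .
\end{equation}
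The main result of this section is the following.

\begin{proposition}\label{prop:dense}
Let $f$ be admissible with flux $m$. Suppose that $f_t=f_0$ and $m_t=0$ for $t\le\tau$, where $0<\tau<T$. Then there are regular paths $\bar f^n$ such that
\[
\bar f^n\to f\ \text{ in }\X,\qquad\|\bar m^n-m\|_T+\|\xi(\bar f^n)-\xi(f)\|_T\to0,\qquad\cH(\bar f^n_T)\to\cH(f_T).
\]
\end{proposition}

Put $J=\sqrt{\alpha F}\,m$. By Lemma \ref{lem:mom}, $\sup_tM_p(f_t)<\infty$. We have $\alpha\,(1\wedge|z|^4)\lesssim\jb z^\gamma\lesssim\jb v^\gamma\jb{v_*}^{-\gamma}$ and $2p-2+\gamma=p$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Jint}
\iint\jb v^{p-1}\jb{v_*}(1\wedge|z|^2)|J_t|\lesssim M_p(f_t)\,\|m_t\| .
\end{equation}

\subsection{Mollification at the singular kernel}
Let $P_\delta$ denote convolution with the centred Gaussian of covariance $\frac12\delta^2\mathrm{Id}$, on $\R^3$ or on $\R^6$. On $\R^6$ it commutes with $\cR$. Use the variables $x=(v+v_*)/2$ and $z$, in which symmetric means even in $z$. On symmetric functions, the kernel of $P_\delta$ is a Gaussian probability density in $x-x'$ multiplied by
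\[
q(z,z')=(2\pi\delta^2)^{-3/2}\,e^{-(|z|^2+|z'|^2)/(2\delta^2)}\cosh(z\cdot z'/\delta^2).
\]
Let $S_\delta$ be the operator obtained by replacing $q$ with $q\vartheta$, where
\[
\vartheta=1-\frac1{\cosh(z\cdot z'/\delta^2)},\qquad0\le\vartheta\le\min\Big(1,\frac{|z|^2|z'|^2}{2\delta^4}\Big).
\]
The removed part $q(1-\vartheta)$ is radial in $z$ and in $z'$, and $\cR\Phi$ integrates to zero against radial functions of $z$. For symmetric $\Phi$ we therefore have
\begin{equation}\label{commute}
S_\delta\cR\Phi=P_\delta\cR\Phi=\cR P_\delta\Phi .
\end{equation}
Put $f^\delta=P_\delta f$, $J^\delta=S_\delta J$, $j^\delta=j[J^\delta]$ and $m^\delta=J^\delta/\sqrt{\alpha F^\delta}$.

\begin{lemma}\label{lem:moll}
We have $\partial_tf^\delta=-\nabla\cdot j^\delta$. As $\delta\to0$, $J^\delta\to J$ in the sense of distributions on $\{z\ne0\}$, and
\[
\limsup\|m^\delta\|_T\le\|m\|_T,\qquad\limsup\|\xi(f^\delta)\|_T\le\|\xi(f)\|_T .
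\]
For fixed $\delta$, every derivative of $J^\delta$ in $(v,v_*)$ is bounded by a multiple of
\[
\mathfrak J=e^{-|v|-|v_*|}*\big((1\wedge|z|^2)|J|\big),\qquad\text{which satisfies}\qquad\iint\jb v^{p-1}\jb{v_*}\,\mathfrak J_t\lesssim\|m_t\| .
\]
\end{lemma}

\begin{proof}
The function $q\vartheta$ is a Gaussian multiplied by $\cosh(z\cdot z'/\delta^2)-1$. So each of its derivatives in $z'$ is bounded by $C_\delta(1\wedge|z|^2)(e^{-|z-z'|}+e^{-|z+z'|})$. With \eqref{Jint}, this gives the last assertion.

The operator $S_\delta$ is symmetric, so \eqref{commute} gives $\iint J^\delta\cdot\cR\phi=\iint J\cdot\cR P_\delta\phi$. This is the continuity equation. For symmetric $\Theta\in C_c^\infty(\{z\ne0\})$ we have $S_\delta\Theta\to\Theta$ pointwise, and $|S_\delta\Theta|\lesssim1\wedge|z|^2$ uniformly in $\delta$. Hence $J^\delta\to J$.

For $\beta=\pm\gamma$, scaling gives $\int q\vartheta^2|z'|^\beta\dd z'=|z|^\beta\,\Upsilon_\beta(|z|/\delta)$, where
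\[
\Upsilon_\beta(r)=r^{-\beta}\,\E\Big[\Big(1-\frac1{\cosh(re\cdot Z)}\Big)^2|Z|^\beta\Big].
\]
Here $e$ is a unit vector and $Z$ is Gaussian with mean $re$ and unit covariance. For $r\le1$ we have $\Upsilon_\beta(r)\le r^{4-\beta}\E|Z|^{4+\beta}\lesssim1$. For $r\ge1$, the event $|Z|<r/2$ contributes $O(r^8e^{-cr^2})$. On its complement, the integrand divided by $r^\beta$ is bounded by $C(1+|Z-re|)^3$ and tends to $1$. Thus $\Upsilon_\beta$ is bounded, and $\Upsilon_\beta(r)\to1$ as $r\to\infty$.

By the Cauchy--Schwarz inequality, $|S_\delta J|^2/P_\delta F$ is at most the integral of $|J|^2/F$ against the kernel with $q\vartheta^2$ in place of $q$. The same applies to $\cR F^\delta=S_\delta\cR F$. Hence
\[
\|m^\delta\|^2\le\iint|m|^2\,\Upsilon_{-\gamma}(|z|/\delta),\qquad\|\xi(f^\delta)\|^2\le\iint|\xi(f)|^2\,\Upsilon_\gamma(|z|/\delta),
\]
and we conclude by dominated convergence.
\end{proof}

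\subsection{Small perturbations of the density and of the flux}
For functions on $\R^3$ put
\[
\|k\|_\sharp=\int\jb v^p\sup_{B(v,1)}|k|\dd v,\qquad\cN(h)=\|h\|_\sharp+\big\||\nabla h|^2/h\big\|_\sharp\quad(h\ge0).
\]
Then $|k|\lesssim\|k\|_\sharp\jb v^{-p}$, and $\cN$ is subadditive. Assumption \ref{ass:f0} gives $\cN(f_0)+\|\nabla f_0\|_\sharp+\|\nabla^2f_0\|_\sharp<\infty$.

\begin{lemma}\label{lem:pert}
For $f,h\ge0$ we have $\|\xi(f+h)\|^2\le\|\xi(f)\|^2+C\cN(h)\big(\cI(f)+\cN(h)\big)$.
\end{lemma}

\begin{proof}
The functional $\mathsf D(\Phi)=\iint\alpha|\cR\Phi|^2/\Phi$ is subadditive, and $\|\xi(f)\|^2=\mathsf D(ff_*)$. Since $\cI(h)\lesssim\cN(h)$, it suffices to show that $\mathsf D(fh_*)\lesssim\cI(f)\cN(h)$. We have
\[
\mathsf D(fh_*)\le2\iint\alpha\frac{|z\times\nabla f|^2}f\,h_*+2\iint|z|^{2+\gamma}f\,\frac{|\nabla h_*|^2}{h_*}.
\]
The second term is $O(M_2(f)\cN(h))$, because $|z|^{2+\gamma}$ is locally integrable. In the first term, on $|z|\le1$, use $\int_{|z|\le1}|z|^{2+\gamma}h_*\dd v_*\lesssim\jb v^{-p}\cN(h)$. On $|z|\ge1$ use
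\[
\alpha|z\times\nabla f|^2\lesssim\jb v^\gamma\jb{v_*}^p\big(|v\times\nabla f|^2+|\nabla f|^2\big).\qedhere
\]
\end{proof}

Next we realise an ordinary flux $j(v)$ by collisions with slow particles. Fix a radial probability density $\rho$ supported in $\overline{B_1}$, with $\sqrt\rho$ smooth. Let $a_0(z)=|z|^2\Pi$, so that $a_0*\rho=a_0+c_\rho\mathrm{Id}$ with $c_\rho>0$. For $j\in C_c^\infty(\R^3;\R^3)$ put
\[
\mathsf b=(2a_0*\rho)^{-1}j,\qquad\cT j=z\times(\mathsf b\rho_*-\mathsf b_*\rho),\qquad\cT'j=2\rho\,(a_0*\mathsf b).
\]
The field $\cT j$ is symmetric, smooth and compactly supported. The identity $(z\times\mathsf b)\times z=a_0(z)\mathsf b$ gives
\begin{equation}\label{T1}
j[\cT j]=j-\cT'j .
\end{equation}
The reaction $\cT'j$ is supported in $\overline{B_1}$. Since $|v\times\mathsf b|^2+c_\rho|\mathsf b|^2=\mathsf b\cdot(a_0*\rho)\mathsf b\lesssim|j|^2$, we have $|\cT j|\lesssim|j|\rho_*+|j_*|\rho$. Consequently, for any density $\bar f$ with $\bar f\gtrsim\eta$ on $B_1$,
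\begin{equation}\label{T2}
\|\cT'j\|_{C^2}\lesssim\int\jb v|j|,\qquad\iint\frac{|\cT j|^2}{\alpha\bar F}\lesssim\frac1\eta\int\jb v^{-\gamma}\frac{|j|^2}{\bar f}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:dense}}
We use three parameters, and let first $R\to\infty$, then $\delta\to0$, and finally $\eta\to0$. We write $o_R(1)$ for quantities which vanish as $R\to\infty$ with $\delta$ and $\eta$ fixed. In this proof $\chi$ stands for $\chi_R$. Implicit constants may depend on $f$, $m$ and $\tau$.

\step{Step 1: The errors of the cut-off.}
The truncated flux satisfies
\[
j[\chi\chi_*J^\delta]=\chi j^\delta-j^{\rm lost},\qquad j^{\rm lost}=2\chi\int(1-\chi_*)J^\delta\times z\dd v_* .
\]
For $|v|\le2R$, the moment bound and $f^\delta\le C_\delta\jb v^{-p}$ give $\int_{|v_*|\ge R}|z|^{2+\gamma}f^\delta_*\dd v_*\le C_\delta R^{(2+\gamma)_+-p}$. By the Cauchy--Schwarz inequality, and because $\gamma<0$,
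\begin{equation}\label{lost}
\int_0^T\!\!\int\jb v^{-\gamma}\frac{|j^{\rm lost}|^2}{\chi f^\delta}\le C_\delta R^{(2+\gamma)_+-2}\|m^\delta\|_T^2=o_R(1).
\end{equation}

The two other errors are the change of the initial datum and the source created by $\nabla\chi$. We collect them in
\[
\mathsf e_t=(1-\eta)\Big(\chi(f_0-f_0^\delta)-\int_0^t\nabla\chi\cdot j^\delta_s\dd s\Big),\qquad\mathsf E=\sup_t\big(|\mathsf e_t|+|\nabla\mathsf e_t|\big).
\]
The first part of $\mathsf e_t$ and its gradient have $\sharp$-norm $O(\delta)$. Since $\nabla\chi$ is parallel to $v$,
\[
\nabla\chi\cdot j^\delta=2\int J^\delta\cdot(\nabla\chi\times v_*)\dd v_* .
\]
This function and its gradient are thus bounded by $C_\delta\mathbf 1_{|v|\ge R}\jb v^{-1}\int\jb{v_*}\mathfrak J\dd v_*$. The function $\mathfrak J$ changes by a bounded factor under unit shifts. Lemma \ref{lem:moll} and dominated convergence give
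\begin{equation}\label{mu}
\mu:=\|\mathsf E\|_\sharp\le C\delta+o_R(1).
\end{equation}

\step{Step 2: The reservoir.}
Let $\nu(\mathrm dy)=2\sup_{B(y,1)}\mathsf E\dd y$. This measure has compact support, and $\int\jb y^p\dd\nu=2\mu$. With $\theta_t=\min(t/\tau,1)$, define
\[
\mathsf r_t(v)=\int\rho(v-\theta_ty)\,\nu(\mathrm dy),\qquad j^{\rm res}_t(v)=\dot\theta_t\int y\,\rho(v-\theta_ty)\,\nu(\mathrm dy).
\]
Then $\partial_t\mathsf r=-\nabla\cdot j^{\rm res}$, and $\mathsf r_t\ge2\mathsf E$ for $t\ge\tau$. The initial value $\mathsf r_0=\nu(\R^3)\rho$ is supported in $\overline{B_1}$. By subadditivity and the Cauchy--Schwarz inequality,
\begin{equation}\label{res}
\cN(\mathsf r_t)\lesssim\mu,\qquad\int_0^T\!\!\int\jb v|j^{\rm res}|\lesssim\mu,\qquad\int_0^T\!\!\int\jb v^{-\gamma}\frac{|j^{\rm res}|^2}{\mathsf r}\lesssim\frac1\tau\int\jb y^{2-\gamma}\dd\nu\lesssim\mu .
\end{equation}

\step{Step 3: The regular path.}
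Put
\[
j=(1-\eta)j^{\rm lost}+j^{\rm res},\qquad\bar J=(1-\eta)\chi\chi_*J^\delta+\cT j,
\]
and define $\bar f$ by \eqref{regular}. By Lemma \ref{lem:moll}, $\bar J$ has the required support and smoothness. By \eqref{T1}, $j[\bar J]=(1-\eta)\chi j^\delta+j^{\rm res}-\cT'j$. Let $\mathsf B_t=-\mathsf r_0+\int_0^t\nabla\cdot\cT'j\dd s$. Since $J^\delta=0$ before time $\tau$, we find
\[
\bar f_t=\begin{cases}(1-\eta)f_0+(\eta f_0+\mathsf B_t)+\mathsf r_t,&t\le\tau,\\[1mm]
(1-\eta)\chi f_t^\delta+(\eta f_0+\mathsf B_t)+(1-\eta)(1-\chi)f_0+(\mathsf r_t+\mathsf e_t),&t\ge\tau.\end{cases}
\]
Denote by $h_t$ the sum of all terms but the first.

The function $\mathsf B_t$ is supported in $\overline{B_1}$. By \eqref{T2}, \eqref{lost} and \eqref{res}, $\|\mathsf B_t\|_{C^1}\lesssim\mu+o_R(1)$. So for $\delta$ small and $R$ large we have $\mu\le\eta$ and $|\mathsf B_t|+|\nabla\mathsf B_t|\le\eta f_0/2$. For $t\ge\tau$ we have $|\mathsf e_t|+|\nabla\mathsf e_t|\le\mathsf r_t/2$, whence $\cN(\mathsf r_t+\mathsf e_t)\lesssim\mu$. Also $\cN((1-\chi)f_0)=o_R(1)$. Therefore
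\begin{equation}\label{hbound}
h_t\ge\tfrac12(\eta f_0+\mathsf r_t),\qquad\cN(h_t)\lesssim\eta .
\end{equation}
In particular $\bar f>0$, so $\bar f$ is regular. It converges to $f$ in $\X$ in the iterated limit.

\step{Step 4: The flux and the dissipation.}
For $t\ge\tau$ we have $\bar f\ge(1-\eta)\chi f^\delta$. So the first term of $\bar J$ contributes at most $\|m^\delta\|_T$ to $\|\bar m\|_T$. By \eqref{T2}, \eqref{lost}, \eqref{res} and \eqref{hbound},
\begin{equation}\label{Tsmall}
\int_0^T\!\!\iint\frac{|\cT j|^2}{\alpha\bar F}\lesssim\frac{\mu+o_R(1)}\eta .
\end{equation}
By \eqref{mu} and Lemma \ref{lem:moll}, $\limsup\|\bar m\|_T\le\|m\|_T$.

Next, $|\Lambda\sqrt{\chi\chi_*}|^2\lesssim R^{-2}|z|^{2+\gamma}$ and $f^\delta$ is bounded. Hence $\|\xi(\chi f^\delta)\|_T\le\|\xi(f^\delta)\|_T+o_R(1)$. We have $\cH(f^\delta_t)\le\cH(f_t)$, so Lemmas \ref{lem:coer} and \ref{lem:moll} give
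\[
\int_0^T\cI(\chi f^\delta)\lesssim\int_0^T\cI(f^\delta)\lesssim1,
\]
uniformly in $\delta$ and $R$. Apply Lemma \ref{lem:pert} and \eqref{hbound}, separately for $t\le\tau$ and for $t\ge\tau$. This gives $\limsup\|\xi(\bar f)\|_T\le\|\xi(f)\|_T$.

\step{Step 5: Conclusion.}
Choose a diagonal sequence $\bar f^n$. By Lemma \ref{lem:comp}, $\xi(\bar f^n)\rightharpoonup\xi(f)$, and the bound on the norms makes this convergence strong. By Lemma \ref{lem:moll} and \eqref{Tsmall}, $\bar J^n\to J$ as distributions on $\{z\ne0\}$. Any weak limit of $\bar m^n$ therefore equals $m$ on $\{F>0\}$, and has norm at most $\|m\|_T$. Since $m=0$ on $\{F=0\}$, it follows that $\bar m^n\to m$ strongly.

Finally, $h_T/\eta$ is uniformly bounded and has bounded mass. By convexity, $\cH(\bar f_T)\le(1-\eta)\cH(\chi f_T^\delta)+C\eta$. Hence $\limsup\cH(\bar f^n_T)\le\cH(f_T)$, and lower semicontinuity completes the proof. \qed

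\section{The lower bound}\label{sec:low}

Let $\bar f$ be a regular path. We have $\log\bar f=-c_0|v|^2+\bar\psi$, where $\nabla\bar\psi$ and $\nabla^2\bar\psi$ are bounded, and $\Lambda\log\bar f=\Lambda\bar\psi$. Define the feedback field
\[
\bar U=\frac{\bar J}{\sqrt\alpha\,\bar F}+\frac12\Lambda\log\bar f,\qquad\text{so that}\qquad\sqrt{\bar F}\,\bar U=\bar m+\frac12\xi(\bar f).
\]
By \eqref{Lphi}, $|\bar U_t|^2\le c(t)\jb z^{(2+\gamma)_+}$ for some $c\in L^1(0,T)$.

\subsection{Weak--strong uniqueness}

\begin{lemma}\label{lem:ws}
Let $f$ be admissible. Suppose that $m=\sqrt F\,\bar U-\frac12\xi(f)$ is a flux of $f$, and that
\begin{equation}\label{entlim}
\cH(f_t)\le\cH(f_0)+\int_0^t(m,\xi(f))\dd s\qquad\text{for all }t .
\end{equation}
Then $f=\bar f$.
\end{lemma}

\begin{proof}
Put $\varrho=f/\bar f$ and $\zeta=\xi(f)-\sqrt F\Lambda\log\bar f$. Then
\[
m=\frac{\sqrt F\,\bar J}{\sqrt\alpha\,\bar F}-\frac12\zeta,\qquad\sqrt F\,\zeta=\sqrt\alpha\,\bar F\,\cR(\varrho\varrho_*).
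\]
Subtract \eqref{flux}, with the test function $\bar\psi$, from \eqref{entlim}, and use $M_2(f_t)\le M_2(f_0)$. The relative entropy $\cH(f|\bar f)=\int f\log\varrho$ then satisfies
\[
\cH(f_t|\bar f_t)\le\int_0^t\Big((m,\zeta)-\int\varrho\,\partial_s\bar f\Big)\dd s
=\int_0^t\Big(-\frac12\|\zeta\|^2+\iint\bar J\cdot\cR(\varrho\varrho_*-\varrho-\varrho_*)\Big)\dd s .
\]
We may add $1$ inside the last bracket. Since $\bar J$ is smooth with compact support, an integration by parts turns the last term into
\[
-\iint\frac{\cR\cdot\bar J}{\bar F}\,(f-\bar f)(f_*-\bar f_*).
\]
By Pinsker's inequality this is at most $2\|\cR\cdot\bar J/\bar F\|_\infty\,\cH(f|\bar f)$. The prefactor is integrable in time, and Gr\"onwall's inequality gives $f=\bar f$.
\end{proof}

\subsection{The change of measure}

\begin{proposition}\label{prop:low}
If $O\subset\X$ is open and contains the regular path $\bar f$, then
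\[
\liminf_{\eps\to0}\eps\log\PP(f^\eps\in O)\ge-\tfrac12\|\bar m+\tfrac12\xi(\bar f)\|_T^2 .
\]
\end{proposition}

\begin{proof}
Let $\beta_k=(e_k,\sigma\sigma_*\bar U)$ for $k\le K_\eps$, evaluated along $f^\eps$. By \eqref{bessel} and the energy bound,
\begin{equation}\label{beta}
\int_0^T|\beta|^2\dd t\le\|\sqrt{F^\eps}\,\bar U\|_T^2\le C,
\end{equation}
where $C$ is deterministic. Hence
\[
Z=\exp\Big(\eps^{-1/2}\sum_k\int_0^T\beta_k\dd B^k-\frac1{2\eps}\int_0^T|\beta|^2\dd t\Big)
\]
is the density of a probability measure $\widetilde\PP$. Under this measure, $\widetilde B=B-\eps^{-1/2}\int\beta\dd t$ is a Brownian motion. Since $\E Z^2\le e^{C/\eps}$, Proposition \ref{prop:tight} provides $r$ such that $\widetilde\PP(f^\eps\notin\cK_r)\to0$.

Written in terms of $\widetilde B$, the relations \eqref{weak} and \eqref{ent} acquire the drifts
\begin{equation}\label{drifts}
\big(\mathsf P_K(\sigma\sigma_*\bar U),\sigma\sigma_*\Lambda\phi\big)\qquad\text{and}\qquad\big(\mathsf s\,\mathsf P_K(\sigma\sigma_*\bar U),\xi(f^\eps)\big),
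\end{equation}
respectively. The remaining martingales have brackets $O(\eps)$ and $O(\eps\int\cD)$. They therefore tend to zero uniformly in time, in $\widetilde\PP$-probability.

We claim that $f^\eps\to\bar f$ in $\widetilde\PP$-probability. Suppose not. Then there are a neighbourhood $O'$ of $\bar f$, a sequence $\eps\to0$, and sample paths $f^\eps\in\cK_r\setminus O'$ along which these martingales tend to zero, for $\phi$ in a countable dense set. A subsequence converges to some $f\in\cK_r\setminus O'$.

By Lemma \ref{lem:comp} and \eqref{bessel}, $\mathsf P_K(\sigma\sigma_*\bar U)\to\mathsf P(\sqrt F\,\bar U)$ strongly in $L^2$. This limit vanishes where $F=0$, and $\mathsf s\to1$ locally in measure on $\{F>0\}$. So the same strong limit is obtained after multiplication by $\mathsf s$. Moreover $\xi(f^\eps)\rightharpoonup\xi(f)$. The time integrals of \eqref{drifts} thus converge to those of $(\sqrt F\,\bar U,\sqrt F\Lambda\phi)$ and $(\sqrt F\,\bar U,\xi(f))$. Using $\kappa\to0$ and lower semicontinuity, we see that $f$ satisfies the hypotheses of Lemma \ref{lem:ws}. Hence $f=\bar f$, a contradiction. The claim follows.

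By the claim and Lemma \ref{lem:comp}(c), $\|\sqrt{F^\eps}\,\bar U\|_T^2\to\|\sqrt{\bar F}\,\bar U\|_T^2$ in $\widetilde\PP$-probability. We also have
\[
\eps\log Z=\sqrt\eps\sum_k\int_0^T\beta_k\dd\widetilde B^k+\frac12\int_0^T|\beta|^2\dd t,
\]
and the first term tends to zero in $\widetilde\PP$-probability. Let $a>\frac12\|\sqrt{\bar F}\,\bar U\|_T^2$. By \eqref{beta}, the event $\{f^\eps\in O,\ \eps\log Z\le a\}$ has $\widetilde\PP$-probability tending to $1$. Therefore $\PP(f^\eps\in O)\ge\frac12e^{-a/\eps}$ for small $\eps$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:ldp}}
Let $f\in O$ be admissible with flux $m$. The delayed path $f^\tau_t=f_{(t-\tau)_+}$ has the flux $m^\tau_t=m_{t-\tau}\mathbf 1_{t>\tau}$. It converges to $f$ in $\X$ as $\tau\to0$. Moreover
\[
\|m^\tau+\tfrac12\xi(f^\tau)\|_T^2\le\|m+\tfrac12\xi(f)\|_T^2+\tfrac\tau2\cD(f_0),
\]
and $\cD(f_0)<\infty$ by \eqref{Lphi}. Apply Propositions \ref{prop:dense} and \ref{prop:low} to $f^\tau$, let $\tau\to0$, and optimise over $m$ and $f$. This proves the lower bound.

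Applied to the open set $\X\setminus\cK_r$, the lower bound shows that $\{I\le a\}\subset\cK_r$ for $r>a$. By \eqref{dual}, $I$ is lower semicontinuous on $\cK_r$. So its sublevel sets are compact.

Finally, apply Proposition \ref{prop:dense} to $f^\tau$ on the interval $[0,T+\tau]$, and pass to the limit in \eqref{chainreg}. This gives $\cH(f_T)-\cH(f_0)=\int_0^T(m,\xi(f))\dd t$ for every flux $m$. Expanding $\|m+\frac12\xi\|_T^2$ and minimising over $m$ gives \eqref{edp}. If $f$ has no flux, both sides of \eqref{edp} are infinite. \qed

\section{Gaussian fluctuations}\label{sec:clt}

We prove Theorem \ref{thm:clt}. Now $\gamma=-3$ and $p=5$, and $\bar f$ is the solution of \eqref{landau} satisfying \eqref{reg}. We write
\[
f=f^\eps,\qquad h=f-\bar f,\qquad a=\Pi/|z|,\qquad b=\nabla\cdot a .
\]
A quantity is $O_\PP(\kappa)$ if its ratio to $\kappa$ is bounded in probability as $\eps\to0$. Note that $\eps\lesssim\kappa$.

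\step{Step 1: The fifth moment.}
Use the functions $\phi_n$ of Lemma \ref{lem:mom} in \eqref{weak}. By \eqref{weight} and \eqref{corr}, $y=\sup_t\jb{f_t,\phi_n}$ satisfies
\[
y\le C+C\Big(y\int_0^T\cD\Big)^{1/2}+\sup_t|N_t|,
\]
where $N$ is a martingale with $[N]_T\lesssim\kappa$. By \eqref{ent}, $\E\int_0^T\cD\lesssim1$. Hence $\E y\lesssim1$ uniformly in $n$ and $\eps$, and so $\E\sup_tM_5(f_t)\lesssim1$. In view of Proposition \ref{prop:tight}, the events
\[
\Omega_r=\Big\{\sup_t\big(M_5(f_t)+\cH(f_t)\big)\le r\Big\}
\]
have probability close to $1$ for large $r$, uniformly in small $\eps$. The constants below may depend on $r$.

\step{Step 2: A quantitative relative entropy estimate.}
Put
\[
Y=\nabla\log\bar f-\nabla\log\bar f_*,\qquad u=\nabla f-f\nabla\log\bar f=\bar f\,\nabla(h/\bar f),\qquad\zeta=\xi(f)-\sqrt F\Lambda\log\bar f .
\]
Then $\sqrt{F/\alpha}\,\zeta=z\times(uf_*-fu_*)$. Distinguishing the cases $|z|\le\jb{v_*}$ and $|z|>\jb{v_*}$ in \eqref{reg} gives
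\begin{equation}\label{Y}
|Y|\lesssim|z|\jb{v_*}^2,\qquad\text{and so}\qquad|aY|\lesssim\jb{v_*}^2 .
\end{equation}
With $u$ in place of $\nabla f$, the identity \eqref{coerid} becomes
\[
\int\theta_*\sqrt{F/\alpha}\,\zeta\dd v_*=\mu_\theta\times u+f\int z\times(\nabla\theta+\theta\nabla\log\bar f)_*\,h_*\dd v_* .
\]
The proof of Lemma \ref{lem:coer} therefore gives, on $\Omega_r$,
\[
|u|\lesssim\jb v^{3/2}\sqrt f\Big(\int|\zeta|^2\dd v_*\Big)^{1/2}+\jb vf\,\|h\|_{L^1}.
\]
Write $\mathsf H=\cH(f|\bar f)$, and recall that $\int(\sqrt f-\sqrt{\bar f})^2\le\mathsf H$. The Cauchy--Schwarz inequality gives, on $\Omega_r$,
\begin{equation}\label{L1}
\|\jb v^2h\|_{L^1}\lesssim\sqrt{\mathsf H},\qquad\|u\|_{L^1}+\|\nabla h\|_{L^1}\lesssim\|\zeta\|+\sqrt{\mathsf H},
\end{equation}
where we used $\nabla h=u+h\nabla\log\bar f$.

We may use $\log\bar f$ as a test function in \eqref{weak}. Indeed, $|\log\bar f|+|\partial_t\log\bar f|\lesssim\jb v^2$, and the functions $\chi_R\log\bar f$ satisfy the derivative bounds in \eqref{reg} uniformly in $R$. Thus $|\Lambda(\chi_R\log\bar f)|^2\lesssim\jb v^5\jb{v_*}^5$, and Step 1 allows us to let $R\to\infty$. Subtract the resulting identity from \eqref{ent}. The drift is
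\[
-\tfrac12\|\zeta\|^2-\tfrac12\big(\sqrt F\Lambda\log\bar f,\zeta\big)-\jb{f,\partial_t\log\bar f}.
\]
The field $aY$ is antisymmetric, so the second term equals $-\iint u\cdot aYf_*$. Since $\partial_t\bar f=\nabla\cdot(\bar f\int aY\bar f_*\dd v_*)$, the third term equals $\iint u\cdot aY\bar f_*$. By \eqref{hk} and \eqref{corr},
\[
\mathsf H_t+\frac12\int_0^t\|\zeta\|^2\le-\int_0^t\!\!\iint u\cdot aY\,h_*+N_t+C\kappa,\qquad N_t=\sqrt\eps\sum_k\int_0^t(e_k,\mathsf s\,\zeta)\dd B^k .
\]
On $\Omega_r$, by \eqref{Y} and \eqref{L1}, the double integral is at most $\frac18\|\zeta\|^2+C\mathsf H$ in absolute value. We have $[N]_t\le\eps\int_0^t\|\zeta\|^2$. By \eqref{expmart}, outside an event of probability $e^{-r}$ we have $N_t\le\frac18\int_0^t\|\zeta\|^2+4\eps r$ for all $t$. Gr\"onwall's inequality, applied pathwise, now yields
\begin{equation}\label{quant}
\sup_t\cH(f_t|\bar f_t)+\int_0^T\|\zeta\|^2\dd t=O_\PP(\kappa).
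\end{equation}

\step{Step 3: The backward equation.}
Since $\nabla\cdot b=-8\pi\delta_0$, the adjoint of the linearised operator is
\[
L_s^*\phi=(a*\bar f_s):\nabla^2\phi+2(b*\bar f_s)\cdot\nabla\phi+\sum_{i,j}a_{ij}*(\phi\,\partial_{ij}\bar f_s)+8\pi\bar f_s\phi .
\]
The first two terms form a diffusion operator. Its matrix is non-negative, and its coefficients belong to $C([0,T];C_b^k)$ for all $k$. By Oleinik's estimate \cite[Section 3.2]{SV79}, the backward evolution of such an operator is bounded on $C_b^k$ for every $k\ge2$. The last two terms are bounded operators on $C_b^k$, because $\bar f\in C([0,T];\mathcal S)$. Duhamel's formula thus gives unique solutions $\phi^i_s$ which are bounded in every $C_b^k$, as are their time derivatives. They are allowed as test functions in \eqref{weak}.

\step{Step 4: Conclusion.}
For $\phi\in C_b^2$ we have $|a(\nabla\phi-\nabla\phi_*)|\lesssim1$. As $Q$ is quadratic,
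\[
\jb{Q(f)-Q(\bar f),\phi}-\jb{h,L^*\phi}=-\iint\nabla h\cdot a(\nabla\phi-\nabla\phi_*)\,h_* .
\]
On $\Omega_r$, by \eqref{L1}, the right-hand side is $O(\|\zeta\|^2+\mathsf H)$. From \eqref{weak}, \eqref{corr} and \eqref{quant} we obtain
\[
\eps^{-1/2}\jb{h_{t_i},\phi^i}=\sum_{k\le K_\eps}\int_0^{t_i}n_k(\phi^i_s)\dd B^k+\eps^{-1/2}O_\PP(\kappa).
\]
The last term vanishes in probability, since $\kappa=o(\sqrt\eps)$. The joint brackets of the martingales are
\[
\int_0^{t_i\wedge t_j}\big(\mathsf P_K(\sigma\sigma_*\Lambda\phi^i_s),\sigma\sigma_*\Lambda\phi^j_s\big)\dd s,
\]
and they are uniformly bounded. By \eqref{quant}, $f^\eps\to\bar f$ in $\X$ in probability. By Lemma \ref{lem:comp}(c) and \eqref{bessel}, the brackets converge in probability to $\int_0^{t_i\wedge t_j}\iint\bar F\,\Lambda\phi^i_s\cdot\Lambda\phi^j_s$. This is the covariance in Theorem \ref{thm:clt}. For any linear combination $N$ of the martingales, $\E\exp(iN_T+\frac12[N]_T)=1$. Hence the characteristic functions converge to those of the Gaussian vector. \qed

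\begin{thebibliography}{BDGJL15}

\bibitem[BDGJL15]{BDGJL15} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Macroscopic fluctuation theory, \emph{Rev. Modern Phys.} 87 (2015), 593--636.

\bibitem[CDDW24]{CDDW24} J. A. Carrillo, M. G. Delgadino, L. Desvillettes and J. S.-H. Wu, The Landau equation as a gradient flow, \emph{Anal. PDE} 17 (2024), 1331--1375.

\bibitem[CF25]{CF25} A. Clini and B. Fehrman, A central limit theorem for nonlinear conservative SPDEs, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 13 (2025), 1407--1450.

\bibitem[DGT11]{DGT11} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Physica D} 240 (2011), 1123--1144.

\bibitem[Des15]{Des15} L. Desvillettes, Entropy dissipation estimates for the Landau equation in the Coulomb case and applications, \emph{J. Funct. Anal.} 269 (2015), 1359--1403.

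\bibitem[DH26]{DH26} M. H. Duong and Z. He, Gradient flow approach to Landau equation: A cross-product structure, arXiv:2609.07466.

\bibitem[DHW26]{DHW26} M. H. Duong, Z. He and Z. Wu, The homogeneous Landau equation with regularised thermal noise, arXiv:2607.22329.

\bibitem[FB21]{FB21} O. Feliachi and F. Bouchet, Dynamical large deviations for plasmas below the Debye length and the Landau equation, \emph{J. Stat. Phys.} 183 (2021), Paper 42.

\bibitem[FG23]{FG23} B. Fehrman and B. Gess, Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift, \emph{Invent. Math.} 234 (2023), 573--636.

\bibitem[FG24]{FG24} B. Fehrman and B. Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper 20.

\bibitem[FW25]{FW25} X. Feng and Z. Wang, Kac's program for the Landau equation, arXiv:2506.14309.

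\bibitem[FW26]{FW26} X. Feng and Z. Wang, Quantitative Kac's particle approximation for the Landau equation with Coulomb interactions, arXiv:2612.05077.

\bibitem[GHW23]{GHW23} B. Gess, D. Heydecker and Z. Wu, Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality, arXiv:2311.02223.

\bibitem[GS25]{GS25} N. Guillen and L. Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025), 315--375.

\bibitem[Hey23]{Hey23} D. Heydecker, Large deviations of Kac's conservative particle system and energy nonconserving solutions to the Boltzmann equation: a counterexample to the predicted rate function, \emph{Ann. Appl. Probab.} 33 (2023), 1758--1826.

\bibitem[HST19]{HST19} C. Henderson, S. Snelson and A. Tarfulea, Local existence, lower mass bounds, and a new continuation criterion for the Landau equation, \emph{J. Differential Equations} 266 (2019), 1536--1577.

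\bibitem[Jak97]{Jak97} A. Jakubowski, The almost sure Skorokhod representation for subsequences in nonmetric spaces, \emph{Theory Probab. Appl.} 42 (1997), 167--174.

\bibitem[JW18]{JW18} P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018), 523--591.

\bibitem[KLR19]{KLR19} V. Konarovskyi, T. Lehmann and M.-K. von Renesse, Dean--Kawasaki dynamics: ill-posedness vs.\ triviality, \emph{Electron. Commun. Probab.} 24 (2019), Paper 8.

\bibitem[KOV89]{KOV89} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem[Kry13]{Kry13} N. V. Krylov, A relatively short proof of It\^o's formula for SPDEs and its applications, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 152--174.

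\bibitem[Mar10]{Mar10} M. Mariani, Large deviations principles for stochastic scalar conservation laws, \emph{Probab. Theory Related Fields} 147 (2010), 607--648.

\bibitem[SV79]{SV79} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem[Tab25a]{Tab25a} C. Tabary, Propagation of chaos for the Landau equation with very soft and Coulomb potentials, arXiv:2506.15795.

\bibitem[Tab25b]{Tab25b} C. Tabary, Weak-strong uniqueness for the Landau equation by a relative entropy method, arXiv:2505.21120.

\bibitem[Vil98]{Vil98} C. Villani, On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations, \emph{Arch. Ration. Mech. Anal.} 143 (1998), 273--307.

\bibitem[Wu26]{Wu26} Z. Wu, A program for fluctuating kinetic theory, arXiv:2610.08247.

\end{thebibliography}

\end{document}
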